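# The exact zero-free threshold for multi-spin interactions in an external field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barvinok proved that $\mathbf E\exp\sum_i\phi_i\neq0$ on the $p$-biased Boolean cube if each $\phi_i$ depends on at most $r$ coordinates, $rp\ge12$, and every coordinate has total influence at most $1/(10\sqrt{rp})$. We determine the optimal bound exactly, for every $r\ge2$ and every $p$, and more generally for every single-spin distribution. We also locate the onset of phase transitions for real interactions, with sharp constants in both asymptotic regimes. Finally, we prove a zero-freeness theorem that needs only the degree and the Lipschitz constant of the total Hamiltonian.

## 1. Setting and previous results

Let $(\Omega_j,\nu_j)$, $1\le j\le n$, be probability spaces, and let $\mathbf E$ be expectation on their product. A *system* is a finite family of bounded measurable complex functions $\phi_i$ on the product, with sets $J_i\subseteq[n]$ such that $\phi_i$ depends only on the coordinates in $J_i$. Its *arity* is $\max_i|J_i|$. We write
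$$H=\sum_i\phi_i,\qquad Z=Z(H)=\mathbf E e^H,\qquad \langle f\rangle_H=\mathbf E[fe^H]/Z(H).$$
Let $\delta_j(\phi)$ be the supremum of $|\phi(x)-\phi(y)|$ over $x,y$ differing only in coordinate $j$. Then $\operatorname{Lip}\phi=\max_j\delta_j(\phi)$ is the Lipschitz constant in the Hamming metric. Put
$$I=\max_j\sum_i\delta_j(\phi_i),\qquad I^+=\max_j\sum_{i:\,j\in J_i}\operatorname{Lip}\phi_i .$$
Thus $\operatorname{Lip}H\le I\le I^+$.

A *$p$-biased* system has $\Omega_j=\{0,1\}$ and $\nu_j(1)=p$, where $0<p\le q=1-p$. The parameter $p$ encodes the external field. Throughout,
$$r\ge2,\qquad d=r-1,\qquad v=(r-1)pq,\qquad \ell=\ln(q/p).$$

The best previous results I know are due to Barvinok. A system of arity at most $r$ has $Z\ne0$ in each of these cases.

* It is $p$-biased, $rp\ge12$ and $I^+\le 1/(10\sqrt{rp})$ [B26, Theorem 1.2].
* It is $p$-biased, $rp<1$ and $I^+\le\frac1{30}\ln\frac1{rp}$ [B26, Theorem 1.3].
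* The spaces are arbitrary, every $\operatorname{Lip}\phi_i\le L$, each coordinate lies in at most $c$ sets $J_i$, and $cL\le1/(3\sqrt{r-1})$ [B24]. This is optimal up to a constant factor.

The special case $p=1/2$ with $\pm1$ monomials $\phi_i$ was treated in [B17]. Zero-free regions near real interactions are known for quadratic and cubic Hamiltonians [BB]. The recent coupling method of [SS] gives such regions for particular models on bounded-degree graphs.

## 2. New results

For a bounded measurable $h:\Omega\to\mathbb C$ on a probability space $(\Omega,\nu)$, let $\operatorname{osc}h=\sup_{a,b}|h(a)-h(b)|$. Define
$$\rho(h)=\frac{|\mathbf E_\nu e^h|}{\mathbf E_\nu|e^h|},\qquad \gamma_\nu(t)=\inf_{\operatorname{osc}h\le t}\rho(h),\qquad \boxed{\ \Lambda_r(\nu)=\max_{t\ge0}\ t\,\gamma_\nu(t)^{r-1}\ }$$
In the last definition we assume that $\nu$ is *nontrivial*: some event has probability strictly between $0$ and $1$.

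**Theorem 1 (exact threshold).** Consider systems of arity at most $r$ in which every $\nu_j$ equals $\nu$.

(a) If $I\le\Lambda_r(\nu)$, then $Z\ne0$.

(b) For every $\Lambda>\Lambda_r(\nu)$ there is a system with $I\le\Lambda$ and $Z=0$. In the $p$-biased case it can be chosen with $I^+\le cL\le\Lambda$, where $c$ and $L$ are as in Section 1.

In the $p$-biased case the threshold is
$$\Lambda_r(p)=\max_{t\ge0}\ t\left(1-\max_{a^2+b^2\le t^2}\frac{\sin^2(b/2)}{\cosh^2((\ell-a)/2)}\right)^{(r-1)/2}.$$
This is exactly the largest number that can replace the bounds in Theorems 1.2 and 1.3 of [B26]. No condition on $rp$ is needed.

Part (a) follows from a local criterion, which allows different fields and spin spaces at different sites.

**Theorem 2 (local criterion).** Let $t_j\ge0$ satisfy $\gamma_j:=\gamma_{\nu_j}(t_j)>0$. Suppose that
$$\sum_{i:\,j\in J_i}\delta_j(\phi_i)\prod_{k\in J_i\setminus\{j\}}\gamma_k^{-1}\le t_j\qquad\text{for all }j. \tag{1}$$
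Then $|Z|\ge\gamma_1\cdots\gamma_n\,\mathbf E|e^H|>0$.

All asymptotic statements below are uniform in $r$ and $p$.

**Corollary 3.**

(i) For all $r$ and $p$,
$$\Lambda_r(p)\ge1.49\ln\Big(1+\frac1{3\sqrt v}\Big)\ge0.44\ln\frac1{rp}.$$
If $rp\ge12$, then $\Lambda_r(p)\ge0.59/\sqrt{rpq}$.

(ii) We have
$$\Lambda_r(p)=\frac{1+O(1/v)}{\sqrt{ev}}\quad(v\to\infty),\qquad \Lambda_r(p)=\ln\frac1{2v}-\ln\ln\frac1v-1+o(1)\quad(v\to0).$$

(iii) On arbitrary products of probability spaces, the optimal bound for $I$, and for $cL$ in [B24], is
$$\Lambda_r(1/2)=\max_{0\le t\le\pi}t\cos^{r-1}(t/2)\ \ge\ \frac2{\sqrt{er}}.$$

Phase transitions come from zeros near *real* parameters. Call $\Lambda$ *stable* if, for some $\varepsilon>0$, we have $Z\ne0$ for every $p$-biased system of arity at most $r$ such that $(\Re\phi_i)$ has $I\le\Lambda$ and $(\Im\phi_i)$ has $I\le\varepsilon$. Let $\Lambda_r^{\mathbb R}(p)$ be the supremum of the stable numbers. For real systems with $I$ at most a fixed number below $\Lambda_r^{\mathbb R}(p)$, the function $Z(zH+w\sum_jx_j)$ has no zeros in a fixed complex neighbourhood of $[-1,1]\times\{0\}$.

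**Theorem 4 (real interactions).**
$$\Lambda^{\mathbb R}_r(p)=(1+o(1))\sqrt{\frac{\pi}{2v}}\quad(v\to\infty),\qquad \Lambda^{\mathbb R}_r(p)=\ln\frac1{2v}-\ln\ln\frac1v+1+o(1)\quad(v\to0).$$
The upper bounds come from real systems whose Lee–Yang zeros accumulate at $w=0$.

The bounds of Section 1 add up the sizes of the separate interactions. The last theorem takes cancellation between them into account.

**Theorem 5.** Let $H$ be a complex multilinear polynomial of degree at most $r$ on the $p$-biased cube. If
$$\operatorname{Lip}H\le\max\Big\{2e^{-\pi\sqrt{r-1}},\ \ell-\pi\sqrt{2(r-1)\ell}\Big\},$$
then $Z(H)\neq0$.

For fixed $r$ and $p\to0$, this bound is $(1-o(1))\ln(1/p)$. By Theorem 1(b) and Corollary 3(ii), that is asymptotically optimal. I do not claim that the dependence on $r$ in Theorem 5 is optimal.

The ratio $I/\operatorname{Lip}H$ can be unbounded even for the best decomposition. In $\pm1$ variables, take $H=s_0\sum_{k,m}M_{km}s_ks'_m$, where $M$ is an $N\times N$ Hadamard matrix. Then $\operatorname{Lip}H\le2N^{3/2}$. A term $\phi$ on three variables contributes to at most one of the $N^2$ cubic coefficients, and by at most $\delta_0(\phi)/2$. So every decomposition of arity $3$ has $I\ge2N^2$.

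**Origin of the methods.** The induction for Theorem 2 refines the pinning induction of [B17, B24], which tracks angles. We track the whole complex effective field and interpolate linearly, as in [B26]. The form of (1) is analogous to the Kotecký–Preiss condition [KP]. In Section 6, perturbing a real recursion follows [PR, LSS, BB], and applying Montel's theorem to trees follows [PR].

## 3. Proofs of Theorem 2 and Theorem 1(a)

Call a system *admissible* if it satisfies (1). For fixed sets $J_i$, the admissible systems form a convex set containing $0$. Fixing $x_j=a$ in an admissible system gives an admissible system $(\phi_i^a)$ on the other coordinates, with sets $J_i\setminus\{j\}$, because $\gamma_j\le1$. Its Hamiltonian is denoted $H^a$.

For $S\subseteq[n]$, let $Z_S(x_S)$ be the integral of $e^H$ over the coordinates outside $S$. We prove by induction on the number of coordinates that every admissible system satisfies
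$$|Z|\ \ge\ \Big(\prod_{k\in S}\gamma_k\Big)\,\mathbf E|Z_S|\qquad\text{for all }S. \tag{2}$$
The case $S=[n]$ is Theorem 2, and gives $Z\neq0$. If $f$ depends only on $x_S$, then $\mathbf E[fe^H]=\mathbf E[fZ_S]$, so (2) also gives
$$|\langle f\rangle_H|\le\|f\|_\infty\prod_{k\in S}\gamma_k^{-1}. \tag{3}$$

Inequality (2) is trivial for $S=\emptyset$, which covers $n=0$. Otherwise choose $j\in S$. By induction, admissible systems on $[n]\setminus\{j\}$ have nonzero partition function and satisfy (3). For $a\in\Omega_j$ put
$$h(a)=\int_0^1\langle H^a\rangle_{sH^a}\,ds .$$
The integrand is the logarithmic derivative of $s\mapsto Z(sH^a)$, so $e^{h(a)}=Z(H^a)$. The function $h$ is measurable by Fubini's theorem.

For $a,b\in\Omega_j$, the partition function has no zeros on the triangle with vertices $0,H^a,H^b$. It therefore has a continuous logarithm there, and
$$h(a)-h(b)=\int_0^1\sum_{i:\,j\in J_i}\big\langle\phi_i^a-\phi_i^b\big\rangle_{sH^a+(1-s)H^b}\,ds. \tag{4}$$
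The function $\phi_i^a-\phi_i^b$ is bounded by $\delta_j(\phi_i)$ and depends only on the coordinates in $J_i\setminus\{j\}$. By (3) and (1), $\operatorname{osc}h\le t_j$. Hence
$$|Z|=|\mathbf E_ae^{h(a)}|\ \ge\ \gamma_j\,\mathbf E_a|Z(H^a)|.$$
Applying (2) to $H^a$ and $S\setminus\{j\}$ completes the induction. This proves Theorem 2.

We next check that the maximum defining $\Lambda_r(\nu)$ exists. If $\|h-h'\|_\infty\le\varepsilon$, then $|\rho(h)-\rho(h')|=O(\varepsilon)$, with an absolute constant. A function of oscillation at most $t+\varepsilon$ is within $\varepsilon$ of one of oscillation at most $t$: shrink it towards one of its values. So $\gamma_\nu$ is continuous, and $\gamma_\nu(0)=1$. Since $\nu$ is nontrivial, some two-valued $h$ has $\rho(h)=0$, so $\gamma_\nu(t)=0$ for large $t$.

The maximum is therefore positive and attained at some $t$. If $I\le t\gamma_\nu(t)^d$, then (1) holds with all $t_j=t$. This proves Theorem 1(a). ∎

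## 4. Proof of Theorem 1(b)

Choose $\Lambda_r(\nu)<\lambda_0<\lambda<\Lambda$.

**A chain of fields.** Put $h_0=0$ and $t_k=\lambda(\lambda/\lambda_0)^{k-1}$ for $k\ge1$. Since $t_k\gamma_\nu(t_k)^d<\lambda_0$, there is a function $h_k$ with
$$\operatorname{osc}h_k\le t_k,\qquad \rho(h_k)^d\le\lambda_0/t_k.$$
As $t_k\to\infty$, we can choose $h_k$ with $\rho(h_k)=0$ for large $k$. Let $K$ be the first index with $\rho(h_K)=0$. Then
$$\rho(h_k)>0\quad\text{and}\quad(\operatorname{osc}h_{k+1})\,\rho(h_k)^d\le\lambda\qquad(0\le k<K). \tag{5}$$
Adding constants to the $h_k$ changes nothing here. In the $p$-biased case we normalize so that $h_k(0)=-h_k(1)$.

**A hypertree realizing the chain.** For $k<K$ let
$$u_k(y)=e^{-\mathrm i\Im h_k(y)}\,\frac{\mathbf Ee^{h_k}}{\mathbf E|e^{h_k}|}.$$
Then $|u_k|\equiv\rho(h_k)$ and $\mathbf E[u_ke^{h_k}]=\mathbf Ee^{h_k}$. For a large integer $N$ define, with the principal logarithm,
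$$\psi_k(x,y_1,\dots,y_d)=\log\Big(1+\big(e^{h_{k+1}(x)/N}-1\big)\prod_{m=1}^du_k(y_m)\Big).$$
By construction,
$$\mathbf E_y\Big[e^{\psi_k(x,y)}\prod_{m=1}^de^{h_k(y_m)}\Big]=(\mathbf Ee^{h_k})^d\,e^{h_{k+1}(x)/N}. \tag{6}$$

Let $T_0$ be a single variable, its root, with no interactions. To form $T_{k+1}$, take a new root $x$ and $Nd$ disjoint copies of $T_k$, split into $N$ groups of $d$. For each group, with roots $y_1,\dots,y_d$, add the interaction $\psi_k(x,y)$.

By (6) and induction, integrating $e^H$ over the non-root variables of $T_k$ gives a constant multiple of $e^{h_k(x)}$. Since $\mathbf Ee^{h_K}=0$, the system $T_K$ has $Z=0$.

**Influences.** The chain is fixed and finite. So, uniformly as $N\to\infty$,
$$\psi_k=\frac1N\,h_{k+1}(x)\prod_mu_k(y_m)+O(N^{-2}).$$
By (5),
$$\delta_x(\psi_k)\le\frac\lambda N+O(N^{-2}),\qquad \delta_{y_m}(\psi_k)\le\frac{2\|h_{k+1}\|_\infty\,\rho(h_k)^d}N+O(N^{-2}).$$
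Each variable occurs at most $N$ times in the role of $x$, and at most once in the role of some $y_m$. Therefore $I\le\lambda+O(1/N)$.

In the $p$-biased case $2\|h_{k+1}\|_\infty=\operatorname{osc}h_{k+1}$. So we may take $L=\lambda/N+O(N^{-2})$ and $c=N+1$, which gives $cL\le\lambda+O(1/N)$. Taking $N$ large finishes the proof. ∎

## 5. Proof of Corollary 3

Let $P(z)=pe^z/(q+pe^z)$. For real $a$, put
$$V(a)=P(a)(1-P(a))=\frac1{4\cosh^2((\ell-a)/2)}.$$
Since $V(0)=pq$ and $|(\ln V)'|\le1$, we have $V(a)\le pq\,e^{|a|}$. If $h(1)-h(0)=a+\mathrm ib$, then
$$\rho(h)^2=\frac{|q+pe^{a+\mathrm ib}|^2}{(q+pe^a)^2}=1-4V(a)\sin^2(b/2). \tag{7}$$
This gives the formula for $\Lambda_r(p)$ stated after Theorem 1. From now on $\gamma$ denotes $\gamma_\nu$ for the $p$-biased measure.

For $t>0$ and $a^2+b^2\le t^2$ we have
$$e^{|a|/2}|\sin(b/2)|=\big|\Im\big(e^{(|a|+\mathrm ib)/2}-1\big)\big|\le e^{t/2}-1,$$
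$$4e^{|a|}\sin^2(b/2)\le(t^2-a^2)e^{|a|}\le t^2e^{|a|-a^2/t^2}\le t^2e^{t^2/4}.$$
Together with (7) and Bernoulli's inequality, these give
$$\gamma(t)^{2d}\ge1-4v(e^{t/2}-1)^2, \tag{8}$$
$$\gamma(t)^2\ge1-pq\,t^2e^{t^2/4}. \tag{9}$$

**(i)** Take $t=2\ln(1+1/(3\sqrt v))$ in (8). Then $\gamma(t)^d\ge\sqrt5/3$, and $2\sqrt5/3>1.49$.

The weighted AM–GM inequality gives $1+x/3\ge2.5^{0.4}(x/1.8)^{0.6}\ge x^{0.6}$. With $x=v^{-1/2}$ and $v\le rp$, this proves the second bound when $rp<1$. For $rp\ge1$ it is trivial.

If $rp\ge12$, then $r\ge24$ and $rpq\ge6$. For $t=(rpq)^{-1/2}$, (9) gives $\gamma(t)^2\ge1-1.043/r$. Hence
$$\gamma(t)^{d}\ge\exp\Big(-\frac{1.043\,(r-1)}{2(r-1.043)}\Big)\ge e^{-0.523}>0.59.$$

**(ii)** We first record upper bounds. For $t\le\pi$, put $u=2\sin(t/2)$ and take $(a,b)=(0,t)$ in (7). This gives
$$t\gamma(t)^d\le\big(u+O(u^3)\big)e^{-vu^2/2}. \tag{10}$$
For $t\ge\sqrt{\ell^2+\pi^2}$ we have $\gamma(t)=0$. In the remaining range write $t=\sqrt{a^2+\pi^2}$ with $0\le a\le\ell$, and take $b=\pi$. With $y=pe^a/q$ we get $\gamma(t)\le\frac{1-y}{1+y}\le e^{-2y}$. Thus
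$$t\gamma(t)^d\le\sqrt{a^2+\pi^2}\,\exp(-2ve^a). \tag{11}$$

*Let $v\to\infty$.* The right side of (10) is at most $(ev)^{-1/2}+O(v^{-3/2})$, and that of (11) is at most $\pi e^{-2v}$. Conversely, take $t=v^{-1/2}$ in (9). Since $d\ge4v$,
$$\gamma(t)^d\ge\big(1-e^{1/(4v)}/d\big)^{d/2}=e^{-1/2}\big(1-O(1/v)\big).$$

*Let $v\to0$,* and put $A=\ln\frac1{2v}$. Taking $t=A-\ln A$ in (8) gives
$$\Lambda_r(p)\ge(A-\ln A)\sqrt{1-2/A}=A-\ln A-1+o(1).$$
For the upper bound, values $t\le A/2+\pi$ can be ignored, so we use (11) with $a\ge A/2$. Its right side is then at most $a\exp(-e^{a-A})+\pi^2/A$. The first term is largest at $a=W$, where $W+\ln W=A$. Its value there is $We^{-1/W}=A-\ln A-1+o(1)$.

**(iii)** If $\operatorname{osc}h\le t\le\pi$, the values of $e^h$ lie in a sector of angle $t$. Projecting onto its bisector gives $\gamma_\nu(t)\ge\cos(t/2)$ for every $\nu$. By (7), equality holds for $p=1/2$. Theorem 2 now gives sufficiency, and Theorem 1(b) gives optimality. Finally, $t=2/\sqrt r$ gives $\cos^{r-1}(t/2)\ge(1-1/r)^{(r-1)/2}\ge e^{-1/2}$. ∎

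## 6. Proof of Theorem 4

### 6.1 Lower bounds

A *process* consists of random bits $X_1,\dots,X_d$ and real functions $a_k,b_k$ of $X_1,\dots,X_{k-1}$, such that
$$\Pr(X_k=1\mid X_1,\dots,X_{k-1})=P(a_k).$$
Put $Y=\sum_kb_k(X_k-P(a_k))$. This is a sum of martingale differences.

**Lemma 6.** Let $\|\cdot\|$ be the maximum norm or the Euclidean norm on $\mathbb R^2$, and let $\lambda>0$. Suppose that
$$\big\|\big(\mathbf Eg(X),\ \mathbf E[g(X)Y]\big)\big\|\le1$$
for every $g:\{0,1\}^d\to[-1,1]$ and every process with all $\|(a_k,b_k)\|\le\lambda$. Then every $\Lambda<\lambda$ is stable.

*Proof.* We will choose $0<\tau<\min(1,1/\lambda)$ and then $\varepsilon>0$, both independent of $n$. Define a real norm on $\mathbb C$ by $|z|_\tau=\|(\Re z,\Im z/\tau)\|$. The class of systems in the definition of stability is convex for fixed sets $J_i$, and is closed under pinning.

We show by induction on $n$ that each system in the class has $Z\ne0$, and that the two pinnings of any coordinate satisfy
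$$Z(H^1)=e^hZ(H^0)\quad\text{for some $h$ with }|h|_\tau\le\lambda.$$
The case $n=0$ is trivial.

Let $H'$ be a system in the class on $n-1$ coordinates. Choose $s\le d$ of them and relabel them $1,\dots,s$. Pinning them one at a time and using the induction hypothesis gives
$$\big\langle\mathbf 1_{x_1=y_1,\dots,x_s=y_s}\big\rangle_{H'}=\prod_{k=1}^s\frac{p^{y_k}q^{1-y_k}e^{h_ky_k}}{q+pe^{h_k}}.$$
Here $h_k=a_k+\mathrm i\tau b_k$ depends on $y_1,\dots,y_{k-1}$, and $\|(a_k,b_k)\|\le\lambda$. Setting $a_k=b_k=0$ for $k>s$ defines a process. The product above equals $\Pr(X_1=y_1,\dots,X_s=y_s)$ times
$$\prod_{k=1}^s\frac{e^{\mathrm i\tau b_ky_k}}{1-P(a_k)+P(a_k)e^{\mathrm i\tau b_k}}=1+\mathrm i\tau Y+O_{d,\lambda}(\tau^2).$$
So every real function $g$ of at most $d$ coordinates satisfies
$$|\langle g\rangle_{H'}|_\tau\le(1+C\tau)\|g\|_\infty,\qquad C=C(d,\lambda).$$
Fix $\tau$ with $\Lambda(1+C\tau)<\lambda$. By equivalence of norms, $|\mathrm i\langle g\rangle_{H'}|_\tau\le C'\|g\|_\infty$ for some $C'=C'(d,\lambda,\tau)$.

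Now let $H$ have $n$ coordinates, and let $h$ be the right side of (4) with $a=1$, $b=0$. Then $Z(H^1)=e^hZ(H^0)$. Splitting each $\phi_i^1-\phi_i^0$ into real and imaginary parts gives
$$|h|_\tau\le\Lambda(1+C\tau)+C'\varepsilon\le\lambda$$
for small $\varepsilon$. Since $|\Im h|\le\tau\lambda<1$, we get $Z(H)=Z(H^0)(q+pe^h)\ne0$. ∎

**Small $v$.** Use the Euclidean norm. If $\mathbf EY^2\le1$, then, since $\mathbf EY=0$,
$$(\mathbf Eg)^2+(\mathbf E[gY])^2\le(\mathbf Eg)^2+\operatorname{Var}g\le1.$$
Using $\lambda^2-a^2\le2\lambda(\lambda-|a|)$ and $se^{-s}\le e^{-1}$, we have
$$\mathbf EY^2=\sum_k\mathbf E[b_k^2V(a_k)]\le v\max_{|a|\le\lambda}(\lambda^2-a^2)e^{|a|}\le2v\lambda e^{\lambda-1}.$$
So Lemma 6 applies when $\lambda+\ln\lambda=A+1$, where $A=\ln\frac1{2v}$. Hence $\Lambda_r^{\mathbb R}(p)\ge A-\ln A+1+o(1)$.

**Large $v$.** Use the maximum norm. It suffices to show $\mathbf E|Y|\le1$, which we do by Lindeberg's replacement method. For $\lambda\le1$, the increments $\Delta$ of $Y/\lambda$ satisfy $|\Delta|\le1$. They have conditional mean $0$ and conditional variance at most $u=pqe^\lambda<1$.

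For $s>0$, let $F_s(y)=\mathbf E|y+\sqrt s\,\xi|$, where $\xi$ is standard normal. Then $F_s(y)\ge|y|$. Also $F_s''$ is twice the $N(0,s)$ density, so $F_s''\ge0$ and $|F_s'''|\le1/s$. Apply Taylor's formula to $F_s(y+\Delta)$ and to $F_{s+u}(y)=\mathbf EF_s(y+\sqrt u\,\xi)$. Conditionally on the past,
$$\mathbf EF_s(y+\Delta)\le F_s(y)+\frac u2F_s''(y)+\frac u{6s}\le F_{s+u}(y)+\frac us.$$
Use this for all $d$ increments, starting from the last, with $s=v^{3/4}$ initially. We obtain
$$\frac{\mathbf E|Y|}\lambda\le\sqrt{\frac{2(v^{3/4}+ve^\lambda)}\pi}+e^\lambda v^{1/4}.$$
For fixed $\eta\in(0,1)$ and $\lambda=(1-\eta)\sqrt{\pi/(2v)}$, this gives $\mathbf E|Y|\le1$ once $v$ is large.

### 6.2 Upper bounds

**Lemma 7.** Let $g:\{0,1\}^d\to[-1,1]$. Let $G(a)$ be its mean when the bits are independent and equal to $1$ with probability $P(a)$. Suppose that $\lambda>0$ and $a\in\mathbb R$ satisfy
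$$\lambda G(a)=a,\qquad \lambda|G'(a)|>1.$$
Then for each $\Lambda>\lambda$, the zeros of $w\mapsto Z(H+w\sum_jx_j)$, over real $p$-biased systems of arity at most $r$ with $I^+\le\Lambda$, accumulate at $0$. In particular $\Lambda_r^{\mathbb R}(p)\le\lambda$.

*Proof.* For large $N$ put
$$\psi(x,y)=\ln\Big(1+\frac{\lambda(x-\frac12)g(y)}N\Big),\qquad f_N=N\ln\frac{1+\lambda G/(2N)}{1-\lambda G/(2N)}.$$
Then $\operatorname{Lip}\psi\le\lambda/N+O(N^{-2})$, and $f_N\to\lambda G$ in $C^1$ near $a$. Since $\lambda G'(a)\ne1$, the map $f_N$ has a real fixed point $a_N\to a$. For large $N$ its multiplier $\theta=f_N'(a_N)$ satisfies $|\theta|>1$.

Build hypertrees $T_k$ as in Section 4, using $\psi$ at every level, and give $T_0$ the interaction $a_Nx$. Since $|a|\le\lambda$, we can fix $N$ so large that every $T_k$ has $I^+\le\Lambda$.

Add the field $w\sum_jx_j$. Let $R_k(w)$ be the ratio of the partition functions of $T_k$ with the root pinned to $1$ and to $0$. For real $w$, the functions $h_k=\ln R_k$ satisfy
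$$h_0(w)=a_N+w,\qquad h_{k+1}(w)=w+f_N(h_k(w)).$$
Thus $R_k(0)=e^{a_N}$, while $h_k'(0)=1+\theta+\dots+\theta^k$ is unbounded.

Suppose that some disc about $0$ contains no zeros for any system in the stated class. The class is closed under pinning. So every $R_k$ is holomorphic on that disc and omits the values $0$ and $-q/p$. By Montel's theorem the $R_k$ form a normal family. As $R_k(0)$ is fixed, $R_k'(0)$ is bounded. This is a contradiction. ∎

**Large $v$.** Let $S=y_1+\dots+y_d$, and let $m$ be a median of $S$ under the $p$-biased measure. Take $g=\operatorname{sign}(S-m)$ when $S\ne m$. On $\{S=m\}$ give $g$ a value in $[-1,1]$ for which $G(0)=0$; this is possible because $m$ is a median. By the central limit theorem,
$$G'(0)=\operatorname{Cov}(g,S)=\mathbf E|S-m|\ge(1-o(1))\sqrt{2v/\pi}.$$
Lemma 7 with $a=0$ applies to every $\lambda>1/G'(0)$, which is the required bound.

**Small $v$.** Let $g(0,\dots,0)=1$ and $g=-1$ elsewhere, so that $G(a)=2(1-P(a))^d-1$. Fix $\eta>0$ and take $a=A-\ln A+\eta$. Since $p\le2v$, we have $q\to1$ and $pe^a\to0$. Hence $dP(a)=(1+o(1))e^\eta/(2A)$, and
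$$G(a)=1-\frac{e^\eta+o(1)}A,\qquad |G'(a)|=2dP(a)(1-P(a))^d=\frac{e^\eta+o(1)}A.$$
Put $\lambda=a/G(a)=A-\ln A+\eta+e^\eta+o(1)$. Then $\lambda|G'(a)|\to e^\eta>1$, so Lemma 7 applies. Letting $\eta\to0$ completes the proof of Theorem 4. ∎

## 7. Proof of Theorem 5

Here we pin spins to complex values. For $\eta>0$ put
$$D=\Big\{\frac{1+\cos\zeta}2:\ |\Im\zeta|<\eta\Big\},\qquad \beta=\frac{\pi^2}{4\eta},\qquad \sigma=\tanh\beta.$$
The domain $D$ is the interior of an ellipse with foci $0$ and $1$.

**Step 1 (a Bernstein–Walsh inequality).** *If $f$ is multilinear of degree at most $d$, then $\sup_{D^n}|f|\le e^{d\eta}\max_{\{0,1\}^n}|f|$.*

By the maximum principle, it suffices to consider points with $z_j=(1+\cos(\theta_j+\mathrm i\eta))/2$ and $\theta_j$ real. Replace $\mathrm i\eta$ by a common variable $\zeta$. Then $f$ becomes a trigonometric polynomial in $\zeta$ of degree at most $d$. For real $\zeta$ the point lies in $[0,1]^n$, so by multilinearity the polynomial is bounded by $\max_{\{0,1\}^n}|f|$. Multiply by $e^{\mathrm id\zeta}$ and apply the maximum principle in the variable $e^{\mathrm i\zeta}$. This gives the claim at $\zeta=\mathrm i\eta$.

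**Step 2.** *If $F$ is holomorphic on $D$ with $|F|\le1$, and $|w|+|1-w|\le1/\sigma$, then $|(1-w)F(0)+wF(1)|\le1$.*

Fix $\omega$ with $|\omega|=1$ and put $K=1-\omega F$, so that $\Re K\ge0$. It suffices to show that $\Re[(1-w)K(0)+wK(1)]\ge0$.

The map $\zeta\mapsto\tanh(\pi\zeta/(4\eta))$ sends the strip $|\Im\zeta|<\eta$ conformally onto the unit disc, taking $0$ to $0$ and $\pi$ to $\sigma$. The Schwarz–Pick lemma, applied to $K((1+\cos\zeta)/2)$, gives
$$|K(1)-K(0)|\le\sigma\,\big|K(0)+\overline{K(1)}\big|.$$
Write $K(1)-K(0)=2(\alpha+\mathrm i\alpha')$ and $\Re(K(0)+K(1))=2\mu\ge0$. The inequality becomes
$$\sigma^{-2}\alpha^2+(\sigma^{-2}-1)\alpha'^2\le\mu^2.$$
With $2w-1=x+\mathrm iy$, the hypothesis on $w$ says that
$$\sigma^2x^2+\frac{y^2}{\sigma^{-2}-1}\le1.$$
By Cauchy–Schwarz, $\Re[(1-w)K(0)+wK(1)]=\mu+x\alpha-y\alpha'\ge0$.

**Step 3.** *Suppose that $\gamma(t)\ge\sigma$, and let $H$ be a polynomial with $|\partial H/\partial z_j|\le t$ on $D^n$ for all $j$. Then $Z(H)\ne0$, and $|\langle f\rangle_H|\le\sup_{D^n}|f|$ for every polynomial $f$.*

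We use induction on $n$; the case $n=0$ is trivial. For $z\in D$, let $H^z$ and $f^z$ be obtained by setting the last variable equal to $z$. The induction hypothesis applies to $H^z$. So $z\mapsto Z(H^z)$ is holomorphic and nonzero on $D$, and its logarithmic derivative $\langle\partial_zH^z\rangle_{H^z}$ has modulus at most $t$.

Integrating over $[0,1]$ gives $Z(H^1)=e^hZ(H^0)$ with $|h|\le t$. Since $\gamma(t)\ge\sigma>0$, we get $Z(H)=Z(H^0)(q+pe^h)\ne0$. Moreover $w=P(h)$ satisfies
$$|w|+|1-w|=\frac{q+p|e^h|}{|q+pe^h|}\le\frac1\sigma.$$
The function $F(z)=\langle f^z\rangle_{H^z}$ is holomorphic on $D$, and by induction it is bounded by $\sup_{D^n}|f|$. Since $\langle f\rangle_H=(1-w)F(0)+wF(1)$, Step 2 completes the induction.

**Step 4.** Let $H$ be as in the theorem. Then $\partial H/\partial z_j$ is multilinear of degree at most $d$, and is bounded by $\operatorname{Lip}H$ on the cube. By Steps 1 and 3, $Z(H)\ne0$ whenever
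$$\operatorname{Lip}H\le te^{-d\eta}\quad\text{and}\quad\gamma(t)\ge\tanh\beta.$$
By (7), the second condition says that
$$\frac{|\sin(b/2)|}{\cosh((\ell-a)/2)}\le\frac1{\cosh\beta}\qquad\text{whenever }a^2+b^2\le t^2.$$
It holds for $t=2e^{-\beta}$. It also holds for $t=\ell-2\beta$, if this number is nonnegative.

With the first choice and $\eta=\pi/(2\sqrt d)$, we get $te^{-d\eta}=2e^{-\pi\sqrt d}$.

For the second bound we may assume $\ell>\pi\sqrt{2d\ell}$. Take $\eta=\pi/\sqrt{2d\ell}$. Then $t=\ell-\pi\sqrt{d\ell/2}>0$, and
$$te^{-d\eta}\ge t-\ell d\eta=\ell-\pi\sqrt{2d\ell}.$$
This proves Theorem 5. ∎
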